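\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}\,#1\,{:}}

\begin{document}

\title[Phase transition of the grand canonical $\Phi^3$ measure: a short proof]
{A short proof of the sharp phase transition for the grand canonical $\Phi^3$ measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barashkov, Seong and Sosoe that the grand canonical $\Phi^3$ measure on the two-dimensional torus is normalizable exactly when the chemical potential exceeds an explicit threshold. At and below the threshold, divergence follows from Jensen's inequality on a single event, on which the Wick-ordered mass is negative. Above the threshold, finiteness follows from one deterministic estimate and the Pr\'ekopa--Leindler inequality.
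\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

This paper concerns the Gibbs measure on $\T^2=(\R/2\pi\Z)^2$ associated with the grand canonical Hamiltonian
\begin{equation}\label{Ham}
H(h)=\frac12\int_{\T^2}|\nabla h|^2dx+\frac\sigma3\int_{\T^2}h^3dx+A\bigg(\int_{\T^2}h^2dx\bigg)^2,
\end{equation}
with coupling constant $\sigma\ne0$ and chemical potential $A$. Let $\mu$ be the Gaussian free field with covariance $(1-\Delta)^{-1}$. After Wick ordering, the measure in question is
\begin{equation}\label{Gibbs}
d\rho=Z_A^{-1}e^{-V}d\mu,\qquad
V(\phi)=\frac\sigma3\int_{\T^2}\wick{\phi^3}\,dx+A\bigg(\int_{\T^2}\wick{\phi^2}\,dx\bigg)^2,
\end{equation}
and it exists precisely when the partition function $Z_A=\E_\mu[e^{-V}]$ is finite.

The study of focusing Gibbs measures goes back to Lebowitz, Rose and Speer \cite{LRS}. On the circle, Carlen, Fr\"ohlich and Lebowitz \cite{CFL} treated grand canonical ensembles, and Oh, Sosoe and Tolomeo \cite{OST} settled the case of a critical mass cutoff. In two dimensions, Brydges and Slade \cite{BS} ruled out a focusing quartic interaction. For the cubic interaction, Bourgain \cite{Bou} reported a construction by Jaffe with a mass cutoff and proposed the ensemble \eqref{Gibbs} with $A$ large. A construction in that regime is given in \cite{OSeoT}. The exact threshold was found by Barashkov, Seong and Sosoe \cite[Theorem 1.1]{BSS}, and our purpose is to give a simpler proof of their theorem.

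\begin{theorem}\label{THM}
Let $\sigma\in\R\setminus\{0\}$, let $Q^*\in H^1(\R^2)$ be the positive radial solution of $\Delta Q^*+2(Q^*)^2-2Q^*=0$, and put
\begin{equation}\label{A0}
A_0=\frac{\sigma^2}{8}\|Q^*\|_{L^2(\R^2)}^{-2}.
\end{equation}
\begin{itemize}
\item[(i)] \textup{(Supercritical case)} If $A<A_0$, then $Z_A=\infty$.
\item[(ii)] \textup{(Subcritical case)} If $A>A_0$, then $Z_A<\infty$, so \eqref{Gibbs} defines a probability measure.
\item[(iii)] \textup{(Critical case)} If $A=A_0$, then $Z_A=\infty$.
\end{itemize}
\end{theorem}

The argument of \cite{BSS} applies the Bou\'e--Dupuis stochastic control formula, in the manner of \cite{BG}, to each of the three cases. At $A=A_0$ it places a soliton at the maximum of an auxiliary Gaussian field. This maximum is then estimated through correlation decay, coarse graining, and the inequalities of Dudley and Sudakov, with an ultraviolet cutoff tuned to the width of the soliton.

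We need none of these tools. Write $M(\phi)=\int_{\T^2}\wick{\phi^2}\,dx$ for the Wick-ordered mass. The proof consists of two ways of reading the expansion of $V(\phi+h)$ in powers of a smooth function $h$.

\begin{itemize}
\item[(a)] (\textbf{Bounded fluctuations}) Let $A>A_0$, and let $\phi$ range over a set of probability at least $\frac12$ on which its Wick powers are bounded. Then all terms involving $\phi$ are of lower order in $h$, and
\[
-V(\phi+h)\le K+\tfrac\theta2\|h\|_{H^1}^2\qquad\text{with }\theta<1.
\]
By the Pr\'ekopa--Leindler inequality, such a bound on one set of positive probability already makes $e^{-V}$ integrable.

\medskip

\item[(b)] (\textbf{Negative Wick-ordered mass}) Let $A=A_0$, and shift the field by a concentrated soliton $h$. Its energy $H(h)$ is negligible, but the mass term of $\mu$ costs $\frac12\|h\|_{L^2}^2$. The expansion of $AM(\phi+h)^2$ contains a term of the same order, namely $2AM(\phi)\|h\|_{L^2}^2$. On the event $\{M\le-\frac1{2A}\}$ this term turns the cost into a gain. The event has positive probability and does not depend on $h$, and its symmetry under $\phi\mapsto-\phi$ removes the larger terms, which are odd in $\phi$. Letting $\|h\|_{L^2}\to\infty$ proves (iii), and (i) follows by monotonicity in $A$.
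\end{itemize}

Five classical facts are quoted, each stated below: the embedding $H^{1/2}(\T^2)\subset L^4(\T^2)$, the sharp Gagliardo--Nirenberg--Sobolev inequality on $\R^2$ with the basic properties of $Q^*$, Wick's formula, the Cameron--Martin formula, and the Pr\'ekopa--Leindler inequality. Everything else is proved here. Only second moments of the Wick powers are used, so hypercontractivity and Besov spaces do not appear either.

\subsection{Remarks on the main results}

\begin{remark}[Origin of the ideas]
The threshold, the family of solitons, and the plan of absorbing the cross terms by the sharp Gagliardo--Nirenberg--Sobolev inequality are taken from \cite{BSS}. Shifting by a concentrating profile goes back to \cite{LRS}. The closest precedent for (b) is in \cite{OOT,OSeoT}, where a drift cancels more and more Fourier modes of the free field, and the resulting negative Wick-ordered mass makes room for a blow-up profile. Here one fixed event replaces that drift. Combining the Cameron--Martin formula with Jensen's inequality on a symmetric set is the usual proof of the Gaussian large deviation lower bound \cite[Chapter 4]{Led}. Step (a) follows Borell's approach to the tails of Wiener chaos \cite[Chapter 5]{Led}. Lemma \ref{LEM:PL} is a variant of the generalized Fernique theorem of Friz and Oberhauser \cite{FO}, and its proof is Maurey's argument for Gaussian concentration \cite{Mau}.
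\end{remark}

\begin{remark}[The critical case in \cite{BSS}]
The proof of \cite[Proposition 7.1]{BSS} uses the drift $2\cdot\mathbf 1_{[1/2,1]}(t)(1-\Delta)^{1/2}Q_{q,x_0}$, where $Q_{q,x_0}$ is a soliton of mass $q$. The cost of this drift in the Bou\'e--Dupuis formula is $\|Q_{q,x_0}\|_{H^1}^2$, whereas the subsequent estimate charges half that amount. The difference is of order $q^2$ and exceeds the gain $q\sqrt{\log q}$ obtained there, so this step appears to contain a gap. Section \ref{SEC:crit} is independent of that argument and confirms its conclusion.
\end{remark}

\begin{remark}[Ultraviolet cutoffs]
Let $V_N$ be the truncated potential \eqref{VN}. If $A\le A_0$, then Theorem \ref{THM} and Fatou's lemma give $\E_\mu[e^{-V_N}]\to\infty$. If $A>A_0$, note that multiplying $V_N$ by $p$ replaces $(\sigma,A,A_0)$ by $(p\sigma,pA,p^2A_0)$. The uniform bound \eqref{unif} therefore shows that $e^{-V_N}\to e^{-V}$ in $L^p(\mu)$ for $1\le p<A/A_0$. By (iii), this range of $p$ is sharp.
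\end{remark}

\section{Notations and function spaces}

\subsection{Notations}

Functions are real-valued, $dx$ is the unnormalized Lebesgue measure, and $\jb{f,g}$ is the pairing that extends $\int_{\T^2}fg\,dx$. Norms are taken over $\T^2$ unless otherwise indicated. Constants, including those implicit in $\lesssim$ and $O(\cdot)$, may depend on $\sigma$ and $A$. They never depend on the cutoff $N$, the shift $h$, or the scale $q$.

Let $(e_n)_{n\in\Z^2}$ be the real trigonometric orthonormal basis of $L^2(\T^2)$, with $-\Delta e_n=|n|^2e_n$, and let $\jb n=(1+|n|^2)^{1/2}$. We write $E_N$ for the span of $\{e_n:|n|\le N\}$ and $f_N$ for the projection of $f$ onto $E_N$.

\subsection{Function spaces}

The Sobolev norms are $\|f\|_{H^s}^2=\sum_n\jb n^{2s}\jb{f,e_n}^2$, so that $\|f\|_{H^{s+1}}^2=\|f\|_{H^s}^2+\|\nabla f\|_{H^s}^2$. We use one Sobolev embedding and its dual:
\begin{equation}\label{Sob}
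\|f\|_{L^4}\lesssim\|f\|_{H^{1/2}},\qquad \|f\|_{H^{-1/2}}\lesssim\|f\|_{L^{4/3}}.
\end{equation}
The size of a shift $h$ will be measured by
\[
R=R(h)=1+\|h\|_{H^1}+\|h\|_{L^2}^2.
\]

\begin{lemma}\label{LEM:prod}
For $h\in C^\infty(\T^2)$ we have $\|h\|_{H^{1/2}}\le R^{3/4}$ and $\|h^2\|_{H^{1/2}}\lesssim R^{7/4}$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $\|h\|_{H^{1/2}}^2\le\|h\|_{L^2}\|h\|_{H^1}\le R^{3/2}$. By \eqref{Sob} and H\"older's inequality,
\[
\|h^2\|_{H^{1/2}}\le\|h^2\|_{H^{-1/2}}+2\|h\nabla h\|_{H^{-1/2}}
\lesssim\|h\|_{L^4}\|h\|_{H^1}\lesssim R^{7/4}.\qedhere
\]
\end{proof}

\section{Critical chemical potential}

The ground state $Q^*$ is unique \cite{Kwo} and smooth, and both $Q^*$ and $\nabla Q^*$ decay exponentially \cite[Section 8.1]{Caz}. Weinstein \cite{Wei} proved that the best constant in $\|u\|_{L^3}^3\le C\|\nabla u\|_{L^2}\|u\|_{L^2}^2$ on $\R^2$ is $\frac32\|Q^*\|_{L^2(\R^2)}^{-1}$, and that $Q^*$ attains it. In terms of \eqref{A0}, this reads
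\begin{equation}\label{GNS}
\frac{|\sigma|}3\|u\|_{L^3(\R^2)}^3\le\sqrt{2A_0}\,\|\nabla u\|_{L^2(\R^2)}\|u\|_{L^2(\R^2)}^2,\qquad u\in H^1(\R^2),
\end{equation}
with equality for multiples of $Q^*$. We draw two consequences on the torus.

\subsection{Coercivity above the threshold}

\begin{lemma}\label{LEM:coer}
Let $A>A_0$. There are $\theta\in(0,1)$ and $\delta,C>0$ such that, for all $h\in C^\infty(\T^2)$,
\[
\frac\theta2\|h\|_{H^1}^2+\frac\sigma3\int_{\T^2}h^3dx+A\|h\|_{L^2}^4\ge\delta R^2-CR^{3/2}.
\]
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty((-\pi,\pi)^2)$ with $0\le\chi\le1$, and set $\kappa=(2\pi)^{-2}\int\chi^3dx$. Since $A>A_0$, we can arrange that $\kappa$ and $\theta<1$ are so close to $1$ that $b=\sqrt{2A_0}/\kappa$ satisfies $b^2<2\theta A$. For $y\in\T^2$, inequality \eqref{GNS} with $u=\chi\,h(\cdot+y)$ gives
\[
\frac{|\sigma|}3\int\chi(x)^3|h(x+y)|^3dx\le\sqrt{2A_0}\,\big(\|\nabla h\|_{L^2}+\|\nabla\chi\|_{L^\infty}\|h\|_{L^2}\big)\|h\|_{L^2}^2.
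\]
Averaging over $y$ and dividing by $\kappa$, we obtain
\[
\frac{|\sigma|}3\|h\|_{L^3}^3\le b\|h\|_{H^1}\|h\|_{L^2}^2+CR^{3/2}.
\]
The quadratic form $\frac\theta2s^2-bst+At^2$ is positive definite, so it is at least $\delta(s+t)^2$ for some $\delta>0$. Now take $s=\|h\|_{H^1}$ and $t=\|h\|_{L^2}^2$, for which $s+t=R-1$.
\end{proof}

\subsection{Solitons at the threshold}

\begin{lemma}\label{LEM:sol}
Let $A=A_0$. There are $m>0$ and $h_q\in C^\infty(\T^2)$, $q\ge1$, such that, as $q\to\infty$,
\[
H(h_q)=o(1),\qquad\|h_q\|_{L^2}^2=mq+o(1),\qquad\|h_q\|_{H^{-1}}^2\lesssim q^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $H_{\R^2}$ be the functional \eqref{Ham} with integrals over $\R^2$. If $Q=aQ^*$ with $\sigma a<0$, then equality in \eqref{GNS} gives
\[
H_{\R^2}(Q)=\frac12\Big(\|\nabla Q\|_{L^2(\R^2)}-\sqrt{2A_0}\,\|Q\|_{L^2(\R^2)}^2\Big)^2.
\]
Choose $|a|>0$ so that this vanishes, and put $m=\|Q\|_{L^2(\R^2)}^2$. The functions $Q_q(x)=qQ(q^{1/2}x)$ satisfy $H_{\R^2}(Q_q)=q^2H_{\R^2}(Q)=0$ and
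\[
\|Q_q\|_{L^2(\R^2)}^2=mq,\qquad\|Q_q\|_{H^1(\R^2)}\lesssim q,\qquad\|Q_q\|_{L^{4/3}(\R^2)}\lesssim q^{1/4}.
\]
Fix $\chi\in C_c^\infty((-\pi,\pi)^2)$ with $0\le\chi\le1$ and $\chi=1$ near $0$, and regard $h_q=\chi Q_q$ as a function on $\T^2$. By exponential decay, $\|\chi Q_q-Q_q\|_{H^1(\R^2)}\lesssim e^{-c\sqrt q}$. On a ball of radius $O(q)$ about $0$ in $H^1(\R^2)$, both $H_{\R^2}$ and the squared $L^2$ norm are Lipschitz with constant $O(q^3)$. This proves the first two claims. The third follows from \eqref{Sob}, since $\|h_q\|_{H^{-1}}\lesssim\|h_q\|_{L^{4/3}}\lesssim q^{1/4}$.
\end{proof}

\section{Gaussian formalism for the Gibbs measure}

\subsection{Wick powers}

The free field $\mu$ is the law of $\phi=\sum_n\jb n^{-1}g_ne_n$, where the $g_n$ are independent standard real Gaussians. Writing $\E=\E_\mu$, we have
\begin{equation}\label{cov}
\E\jb{\phi,h}^2=\|h\|_{H^{-1}}^2,\qquad\E\|\phi\|_{H^{-1/2}}^2=\sum_n\jb n^{-3}<\infty.
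\end{equation}
Let $G(x)=(2\pi)^{-2}\sum_n\jb n^{-2}e^{in\cdot x}$ be the kernel of $(1-\Delta)^{-1}$. The projection $\phi_N$ has covariance $G_N(x-y)$, and its Wick powers are
\[
\wick{\phi_N^2}=\phi_N^2-G_N(0),\qquad\wick{\phi_N^3}=\phi_N^3-3G_N(0)\phi_N.
\]
We include the proof of their well-known convergence.

\begin{lemma}\label{LEM:Wick}
For $k=2,3$, the sequence $\wick{\phi_N^k}$ has a limit $\wick{\phi^k}$ in $L^2(\mu;H^{-1})$.
\end{lemma}

\begin{proof}
For $N\le N'$, Wick's formula \cite[Chapter 3]{Jan} states that $\E[\wick{\phi_N^k}(x)\,\wick{\phi_{N'}^k}(y)]=k!\,G_N(x-y)^k$. Hence
\[
\E\big(\wick{\phi_N^k},\wick{\phi_{N'}^k}\big)_{H^{-1}}=(2\pi)^2k!\int_{\T^2}G\,G_N^k\,dx.
\]
Since $G\in H^{1/2}$, we have $G_N\to G$ in $L^4$ by \eqref{Sob}. These inner products therefore converge as $N,N'\to\infty$, and so the sequence is Cauchy.
\end{proof}

Define
\begin{equation}\label{VN}
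M_N=\jb{\wick{\phi_N^2},1},\qquad T_N=\jb{\wick{\phi_N^3},1},\qquad V_N=\frac\sigma3T_N+AM_N^2.
\end{equation}
By Lemma \ref{LEM:Wick}, $M_N$ and $T_N$ have limits $M$ and $T$ in $L^2(\mu)$. Thus $V_N$ converges in $L^1(\mu)$ to $V=\frac\sigma3T+AM^2$, which is the potential in \eqref{Gibbs}.

\subsection{Shifts of the free field}

For $h\in E_N$, the binomial formula gives
\begin{equation}\label{shift}
\begin{aligned}
M_N(\phi+h)&=M_N(\phi)+2\jb{\phi_N,h}+\|h\|_{L^2}^2,\\
T_N(\phi+h)&=T_N(\phi)+3\jb{\wick{\phi_N^2},h}+3\jb{\phi_N,h^2}+\int_{\T^2}h^3dx.
\end{aligned}
\end{equation}
For $h\in C^\infty(\T^2)$, the Cameron--Martin theorem \cite[Chapter 14]{Jan} states that the law of $\phi+h$ is equivalent to $\mu$, and that every measurable $F\ge0$ satisfies
\begin{equation}\label{CM}
\E[F(\phi)]=\E\Big[F(\phi+h)\,e^{-\jb{\phi,(1-\Delta)h}-\frac12\|h\|_{H^1}^2}\Big].
\end{equation}
We may therefore apply \eqref{shift} to $h_N$ and pass to the limit in probability. This shows that, for each smooth $h$, the identities \eqref{shift} hold almost surely with the index $N$ removed.

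Formula \eqref{CM} will give the lower bound on $Z_A$. The upper bound will come from the next lemma, whose conclusion does not depend on the dimension.

\begin{lemma}\label{LEM:PL}
Let $\gamma$ be the standard Gaussian measure on $\R^d$, let $B$ be a Borel set with $\gamma(B)>0$, and let $0<\theta<1$. Suppose that a Borel function $F:\R^d\to\R$ satisfies
\[
F(x)\le K+\frac\theta2|x-y|^2\qquad\text{for all }x\in\R^d,\ y\in B.
\]
Then $\int e^Fd\gamma\le e^K\gamma(B)^{-\theta/(1-\theta)}$.
\end{lemma}

\begin{proof}
The Pr\'ekopa--Leindler inequality \cite[Section 7]{Gar} states that if nonnegative integrable functions $u,v,w$ on $\R^d$ satisfy $u(x)^{1-\theta}v(y)^\theta\le w((1-\theta)x+\theta y)$ for all $x,y$, then $(\int u)^{1-\theta}(\int v)^\theta\le\int w$.

By monotone convergence we may assume that $F$ is bounded above. Let $w$ be the density of $\gamma$, and take $u=e^{F-K}w$ and $v=\mathbf 1_Bw$. Then
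\[
u(x)^{1-\theta}v(y)^\theta\le e^{\frac12\theta(1-\theta)|x-y|^2}w(x)^{1-\theta}w(y)^\theta=w((1-\theta)x+\theta y),
\]
because $(1-\theta)|x|^2+\theta|y|^2-\theta(1-\theta)|x-y|^2=|(1-\theta)x+\theta y|^2$. It follows that $(e^{-K}\int e^Fd\gamma)^{1-\theta}\gamma(B)^\theta\le1$.
\end{proof}

\section{Subcritical case}

\begin{proof}[Proof of Theorem \ref{THM} \textup{(ii)}]
Let $A>A_0$, and take $\theta$ and $\delta$ from Lemma \ref{LEM:coer}. The law $\gamma_N$ of $\phi_N$ is the standard Gaussian measure on the Euclidean space $(E_N,\|\cdot\|_{H^1})$. By \eqref{cov}, Lemma \ref{LEM:Wick} and Markov's inequality, there is a constant $L$ such that
\[
B_N=\big\{\phi\in E_N:\ \|\phi\|_{H^{-1/2}}+\|\wick{\phi_N^2}\|_{H^{-1}}+\|\wick{\phi_N^3}\|_{H^{-1}}\le L\big\}
\]
satisfies $\gamma_N(B_N)\ge\frac12$ for every $N$.

Let $\phi\in B_N$, $h\in E_N$ and $R=R(h)$. Then $M_N(\phi)$ and $T_N(\phi)$ are $O(1)$. Duality and Lemma \ref{LEM:prod} give
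\[
|\jb{\phi,h}|\lesssim R^{3/4},\qquad|\jb{\wick{\phi_N^2},h}|\lesssim R,\qquad|\jb{\phi,h^2}|\lesssim R^{7/4}.
\]
Inserting these bounds in \eqref{shift}, we find
\[
M_N(\phi+h)=\|h\|_{L^2}^2+O(R^{3/4}),\qquad T_N(\phi+h)=\int_{\T^2}h^3dx+O(R^{7/4}).
\]
As $\|h\|_{L^2}^2\le R$, the first estimate implies $M_N(\phi+h)^2=\|h\|_{L^2}^4+O(R^{7/4})$. Lemma \ref{LEM:coer} now yields
\[
V_N(\phi+h)+\frac\theta2\|h\|_{H^1}^2\ge\delta R^2-CR^{7/4}\ge-K,
\]
with $K$ independent of $N$, $\phi$ and $h$. This is the hypothesis of Lemma \ref{LEM:PL} for $F=-V_N$ and $B=B_N$. Hence
\begin{equation}\label{unif}
\sup_N\E[e^{-V_N}]\le e^K\,2^{\theta/(1-\theta)}.
\end{equation}
A subsequence of $V_N$ converges to $V$ almost surely, so Fatou's lemma gives $Z_A<\infty$. Finally, $Z_A>0$ because $V$ is almost surely finite.
\end{proof}

\section{Critical and supercritical cases}\label{SEC:crit}

\subsection{Conditioning on a negative Wick-ordered mass}

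We first check that the event used in (b) is not null.

\begin{lemma}\label{LEM:neg}
For every $L>0$ we have $\mu(M\le-L)>0$.
\end{lemma}

\begin{proof}
Since $\sum_{n\in\Z^2}\jb n^{-2}=\infty$, we can fix $N$ with $\sum_{|n|\le N}\jb n^{-2}\ge2L$. With positive probability, $g_n^2\le\frac12$ for all $|n|\le N$, and in that case
\[
M_N=\sum_{|n|\le N}\jb n^{-2}(g_n^2-1)\le-L.
\]
The remainder $M-M_N$ is independent of these $g_n$. It has mean zero, so it is nonpositive with positive probability.
\end{proof}

The point of the following bound is the plus sign in front of $\|h\|_{L^2}^2$.

\begin{proposition}\label{PROP:low}
Let $A>0$. There is a constant $C$ such that, for all $h\in C^\infty(\T^2)$,
\[
\log Z_A\ge-H(h)+\frac12\|h\|_{L^2}^2-C\big(1+\|h\|_{H^{-1}}^2\big).
\]
\end{proposition}

\begin{proof}
Let $S=\{M\le-\frac1{2A}\}$. By Lemma \ref{LEM:neg} we may condition $\mu$ on $S$, and we write $\E_S$ for the resulting expectation. Both $\mu$ and $M$ are invariant under $\phi\mapsto-\phi$ and under translations of $\T^2$, so the conditioned measure is too. In particular, integrable odd functions of $\phi$ have $\E_S$-mean zero.

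Apply \eqref{CM} to $F=e^{-V}$, restrict the right-hand side to $S$, and use Jensen's inequality. Since $\jb{\phi,(1-\Delta)h}$ is odd, we get
\begin{equation}\label{Jensen}
\log Z_A\ge\log\mu(S)-\E_S[V(\phi+h)]-\frac12\|h\|_{H^1}^2.
\end{equation}
Expand $V(\phi+h)$ by \eqref{shift}. Every term is integrable, by \eqref{cov} and Lemma \ref{LEM:Wick}. The terms $T$, $\jb{\phi,h^2}$ and $\jb{\phi,h}(M+\|h\|_{L^2}^2)$ are odd and drop out, which leaves
\begin{equation}\label{even}
\begin{aligned}
\E_S[V(\phi+h)]+\frac12\|h\|_{H^1}^2
&=H(h)+\Big(\frac12+2A\,\E_S[M]\Big)\|h\|_{L^2}^2\\
&\quad+A\,\E_S[M^2]+4A\,\E_S\big[\jb{\phi,h}^2\big]+\sigma\jb{\E_S[\wick{\phi^2}],h}.
\end{aligned}
\end{equation}
By the choice of $S$, the coefficient of $\|h\|_{L^2}^2$ is at most $-\frac12$.

It remains to bound the second line of \eqref{even}. Its first term is a finite constant. Its second term is at most $4A\mu(S)^{-1}\|h\|_{H^{-1}}^2$, by \eqref{cov}. The distribution $\E_S[\wick{\phi^2}]\in H^{-1}$ is translation invariant, hence constant, so the third term is a fixed multiple of $\jb{1,h}$ and is $O(\|h\|_{H^{-1}})$. The second line is therefore at most $C(1+\|h\|_{H^{-1}}^2)$, and \eqref{Jensen} gives the claim.
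\end{proof}

\subsection{Divergence of the partition function}

\begin{proof}[Proof of Theorem \ref{THM} \textup{(iii)} and \textup{(i)}]
Apply Proposition \ref{PROP:low} with $A=A_0$ to the functions $h_q$ of Lemma \ref{LEM:sol}. For all large $q$,
\[
\log Z_{A_0}\ge\frac m2\,q-Cq^{1/2}.
\]
Letting $q\to\infty$ gives $Z_{A_0}=\infty$, which is (iii). Since $e^{-V}$ is nonincreasing in $A$, we also have $Z_A\ge Z_{A_0}=\infty$ for every $A<A_0$, which is (i).
\end{proof}

\end{document}
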